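# An infinite graph whose balls are all asymptotic expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini conjectured that the balls of an infinite bounded-degree graph cannot form an expander family. Frączyk and van Limbeek stated a strengthened conjecture: every such graph has a hyperfinite sequence of balls. We disprove the strengthened conjecture. In our graph every ball, of any centre and radius, has an induced subgraph on a (1−ε) fraction of its vertices with Cheeger constant at least ε^C. As in the twisted hypercubes of Benjamini, Dikstein, Gross and Zhukovskii, every large ball contains an expanding cube. We also prove Benjamini's original conjecture for graphs whose growth is exponential up to a subpolynomial factor.

## 1. Introduction

For a finite graph H, let h(H) be the minimum of e(A, H∖A)/|A| over sets with 0 < |A| ≤ |H|/2. For a single vertex put h = ∞. A ball B(v,r) is always regarded as an induced subgraph.

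An infinite connected graph of bounded degree is an *expander at all scales* if h(B) is bounded away from zero over all its balls B. A family of finite graphs is *hyperfinite* if for every δ > 0 there is K such that each member H can be cut into components of at most K vertices by deleting at most δ|H| edges.

**Conjecture A** (Benjamini; see [3, 9]). There is no expander at all scales.

**Conjecture B** (the strengthened form, stated in [9, §1]). Every infinite connected bounded-degree graph contains a hyperfinite sequence of balls with radii tending to infinity.

The best previous results known to me are the following.

- Frączyk and van Limbeek [9] proved the analogue of Conjecture A in which balls are replaced by heat kernels. Their proof goes through hyperfiniteness.
- Conjecture A holds for graphs with property A. This follows from work of Brodzki, Niblo, Špakula, Willett and Wright [8]; see [9].
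- The balls around *one fixed centre* can form an expander family [6, 9].

Benjamini and Haslegrave [5] pose a related conjecture for spheres. Our main result controls all centres and all radii simultaneously.

**Theorem 1.** There are an infinite connected bounded-degree graph G and a constant C such that the following hold for every ball B of G and every 0 < ε ≤ 1/2.

(a) B has an induced subgraph U with |U| ≥ (1−ε)|B| and h(U) ≥ ε^C.

(b) Every A ⊂ B with ε|B| ≤ |A| ≤ |B|/2 satisfies e(A, B∖A) ≥ ε^C|A|.

(c) Any two subsets of B of size at least ε|B| are joined by a path inside B of length at most C log(1/ε).

Moreover, there is an integer κ such that |B(v,r)| ≍ (1+r)^κ 2^{κr}, uniformly in v and r.

**Corollary 2.** Conjecture B is false.

*Proof.* Take ε = 1/2 in (a). If |B| ≥ 4K, then cutting B into components of at most K vertices requires deleting at least h(U)|U|/2 ≥ 2^{−C−2}|B| edges. ∎

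Part (b) says that the balls are *asymptotic expanders* in the sense of [10, 11]. Part (c) is the same logarithmic bound that holds in genuine expanders [1].

Conjecture A itself remains open, because the constant in (b) depends on ε. Theorem 1 shows that any proof of it must use subsets occupying a vanishing fraction of the ball.

Our second result shows that the growth in Theorem 1 cannot be purely exponential, and it gives new cases of Conjecture A.

**Theorem 3.** Let G be infinite, connected and of bounded degree. Put V(r) = max_v |B(v,r)| and λ = lim V(r)^{1/r}.

(a) If V(r) = O(λ^r), there is ε > 0 such that, for every K, some ball B contains two sets of size at least ε|B| at distance greater than K in G.

(b) If V(r) ≤ r^{o(1)}λ^r, then G is not an expander at all scales.

By Yang [15, Theorem B], V(r) = O(λ^r) for every Cayley graph of a non-elementary group with a strongly contracting element. This covers the defining Cayley graphs of non-elementary graphical Gr′(1/6) groups with finite components and finitely many labels [2]. Among these are Osajda's groups containing expanders [13], which do not have property A.

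### The idea

A twisted hypercube [4] is a nested family of subcubes joined by twisted matchings. Every ball of radius r contains a subcube of dimension r. With high probability that subcube is a vertex expander, and only three of its matchings are needed for this [4, §2.2]. However, the degree is unbounded, and the subcube is a negligible part of the ball.

Our vertices are strings that grow with time. A vertex carries *marks*. A mark at position m switches on a bounded number of matchings that twist only the subcube after m. We need a typical vertex of a ball to carry a mark near the time s of the centre.

To arrange this, a mark makes paths slightly longer, and in return allows one earlier digit at each dyadic scale to be rewritten. Rewriting creates new vertices of the ball only when the digit was written by time s. A mark at s therefore maximises the volume.

The centre may already carry marks, so we keep a list of them. Each mark has a precision level, which lets us remove it in logarithmically many steps. A stack of addresses into the list keeps the degree bounded.

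## 2. The construction

Put L = 25. Let κ be a large integer, to be fixed in Proposition 9. Constants may depend on κ unless they are called *absolute*. All intervals are intervals of integers.

### 2.1. Twisting matchings

We need the matchings of different dimensions to be compatible. We therefore use iterated 2-lifts, following Bilu and Linial [7]. Norms and variances refer to the uniform probability measure.

**Lemma 4.** For every n ≥ 3 there are involutions π₁,…,π₄ of {0,1}^n with the following properties.

- Deleting the last coordinate takes π_a in dimension n+1 to π_a in dimension n.
- Every real function φ on {0,1}^n satisfies Var φ ≤ Σ_a ‖φ − φ∘π_a‖².

*Proof.* Marcus, Spielman and Srivastava [12] proved that every d-regular graph has a 2-lift whose new eigenvalues are all at most 2√(d−1). Start with K₄,₄, split into four perfect matchings, and lift repeatedly. Perfect matchings lift to perfect matchings. The second eigenvalue stays at most 2√3, so the sum is at least 2(4−2√3) Var φ ≥ Var φ. ∎

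### 2.2. Ranks

The *rank* ν(τ) of an integer τ is the 2-adic valuation of 3τ+1. The integers of rank at least i form a residue class modulo 2^i. Those of rank exactly i form a residue class modulo 2^{i+1}.

Let τ⁻ = τ − 2^{ν(τ)+1} be the previous integer of the same rank. The map τ ↦ τ⁻ is a bijection of ℤ. Define

F(m,i) = {τ : ν(τ) ≥ i and τ⁻ ≤ m < τ},  F(m) = F(m,0).

Thus F(m,i) consists of the first integer after m of each rank at least i.

If m ≤ m′ ≤ m+2^{i+1}, then (m,m′] contains at most two integers of rank at least i. Hence

|F(m,i) ∩ (m,m′]| ≤ 2 and |F(m,i) △ F(m′,i)| ≤ 4.  (1)

For σ ≤ t put

N(σ,t) = |F(σ) ∩ (σ,t]|,  g(σ,t) = L(t−σ) + N(σ,t).

Then N(σ,t) is the number of ranks occurring in (σ,t]. Every rank i with 2^{i+1} ≤ t−σ occurs, and at most one rank i with 2^i ≥ t−σ occurs. So

N(σ,t) = log₂(1+t−σ) + O(1).  (2)

Also, g(σ,t) increases by L or L+1 when t increases by one or σ decreases by one.

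### 2.3. Vertices

We first define a graph X with integer edge lengths. A vertex consists of the following data.

- A *time* t ∈ ℤ.
- *Digits* w_p ∈ 𝔽₂^{(L−2)κ} and z_p ∈ 𝔽₂^{2κ} for every p ≤ t, all but finitely many of them zero. Write w′_p and w″_p for the first and second blocks of 2κ bits of w_p.
- A finite *list* Λ of entries. Each entry has a *level* i ≥ 0. It is either *floating*, or *placed* at a position m ≤ t divisible by 2^i, in which case we write it as (m,i). The positions of the placed entries are nondecreasing along the list.
- A finite *stack* Σ of nonnegative integers.

The *depth* of an entry is the number of entries after it. The *addressed* entry, if there is one, is the entry whose depth equals the top number of Σ.

An integer is *flagged* if it lies in F(m,i) for some placed entry (m,i). For a vertex y at time t, let Ψ(y) be the finite set of flagged integers that are at most t.

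### 2.4. Edges

All edges are undirected. A move is allowed only if its result is a valid vertex. Moves that change nothing are ignored.

**Time edges.** A *forward step* from time t to t+1 keeps Λ and Σ and appends arbitrary digits w_{t+1}, z_{t+1}.

- If t+1 is not flagged, the old digits are unchanged and the edge has length L.
- If t+1 is flagged, the digit z_{(t+1)⁻} may also be replaced by any value. The edge has length L+1, whether or not that digit changes.

The reverse of a forward step is a *backward step*. All remaining edges keep the time fixed and have length L.

**Control moves.** These leave the digits unchanged. They are the following moves and their inverses.

- **C1.** Push 0 on the stack, or increase the top number by one.
- **C2.** Delete the addressed entry, if it is floating and has level 0.
- **C3.** Increase the level of the addressed entry by one, if it is floating.
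- **C4.** Replace the addressed entry (m,i) by (m′,i′), where |i−i′| ≤ 1 and |m−m′| ≤ 2^{min(i,i′)}.
- **C5.** Make the addressed entry (m,i) floating, keeping its level, provided it is loose.

Here (m,i) is *loose* if t−m ≤ 2^{i+1}, or if another placed entry (m′,i′) has i′ ≤ i and |m−m′| ≤ 2^{i+1}.

**Mixing moves at m.** These are available when the addressed entry is (m,0). They change only digits, and each is an involution.

- **M1.** Apply one of π₁,…,π₄ to the binary word w_{m+1}…w_t, if t > m.
- **M2.** For every τ ∈ (m,t], add w′_τ to z_τ. If τ⁻ ≤ m, also add w″_τ to z_{τ⁻}.
- **M3.** Flip one bit of w_m, z_m or z_{m⁻}.

**Lemma 5.**

(i) The number of control moves at a vertex is at most an absolute constant D.

(ii) A control move changes Ψ by at most five elements.

(iii) Suppose the addressed entry is placed, and making it floating would remove p elements from Ψ. Then it can be made floating, with the same level and with nothing else changed, by at most 2p+3 control moves.

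*Proof.* (i) Only the inverse of C5 needs comment. Since the list is sorted, the new position is a multiple of 2^i within 2^{i+1} of one of three numbers: t, the position of the nearest earlier placed entry, or that of the nearest later one.

(ii) This follows from (1) and |F(m,i)∖F(m,i+1)| = 1.

(iii) Let the entry be (m,i). For ℓ ≥ i, let m_ℓ be m rounded down to a multiple of 2^ℓ. While the current entry (m_ℓ,ℓ) is not loose, replace it by (m_{ℓ+1},ℓ+1) using C4.

This keeps the list sorted. Indeed, another entry with position in (m_{ℓ+1},m_ℓ] would have level at most ℓ, and so would make (m_ℓ,ℓ) loose. The process stops at some level j, because (m_ℓ,ℓ) is loose once 2^ℓ ≥ t−m. Now apply C5, and lower the level back to i by C3. This uses 2(j−i)+1 moves.

Suppose j > i. Since (m_{j−1},j−1) was not loose, t and the positions of all other placed entries of level at most j−1 are at distance greater than 2^{j−1} from m. For i ≤ ℓ ≤ j−2, the element τ ∈ F(m,i) of rank ℓ satisfies τ−τ⁻ ≤ 2^{j−1}. So τ ≤ t, and no other entry flags τ. Hence p ≥ j−i−1. ∎

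In particular, X has bounded degree. Let **G** be a connected component of X, with each edge of length ℓ replaced by a path of ℓ unit edges. It is infinite because a forward step is always possible.

## 3. Cubes

Let x be a vertex of X with time σ, list Λ and stack Σ. Write Λ+(σ,0) for Λ with the entry (σ,0) appended.

For t ≥ σ, the *cube* Q(x,t) consists of the vertices with time t, list Λ+(σ,0) and stack Σ whose digits agree with those of x, except for these *free digits*:

- w_p and z_p for p ∈ (σ,t];
- z_{τ⁻} for τ ∈ F(σ) ∩ (σ,t].

Thus

log₂|Q(x,t)| = κ(g(σ,t) + N(σ,t)).  (3)

**Lemma 6.**

(i) Every vertex of Q(x,t) is within distance g(σ,t)+4L of x.

(ii) Q(x,t) is the vertex set of a multigraph H of degree at most 5 with h(H) ≥ 1/20. Each edge of H corresponds to a path of length 3L in X.

(iii) Every vertex of Q(x,t) has a neighbour in Q(x,t+1), and conversely.

(iv) If x and x′ are adjacent and both have time at most t, then every vertex of Q(x,t) is within distance O(1) of Q(x′,t).

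*Proof.* (i) Push 0, insert a floating entry of level 0, place it at σ, and pop. The flagged integers after σ are now exactly those of F(σ). Take t−σ forward steps, choosing the free digits along the way.

(ii) Push 0, apply M1 or M2 at σ, and pop. This defines five involutions of the cube, and hence H.

Assume t > σ. Write the cube as W×Z, where W holds the free w-digits and Z holds the free z-digits. The π_a act on W. The move M2 is θ(w,z) = (w, z+Pw), where P: W → Z is linear. Distinct free z-digits receive disjoint blocks of w, so P is onto.

Given a function φ on W×Z, let ψ(z) be its average over W. By Lemma 4,

‖φ−ψ‖² ≤ Σ_a ‖φ−φ∘π_a‖².

Since z and z+Pw are independent and uniform,

2 Var ψ = ‖ψ−ψ∘θ‖² ≤ (2‖φ−ψ‖ + ‖φ−φ∘θ‖)².

This is the decomposition used for the zig-zag product [14]. It gives

Var φ = ‖φ−ψ‖² + Var ψ ≤ 5 Σ_a ‖φ−φ∘π_a‖² + ‖φ−φ∘θ‖².

Applying this to indicator functions gives h(H) ≥ 1/20.

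(iii) Take a forward or backward step. In a backward step with t+1 ∈ F(σ), reset z_{(t+1)⁻} to its value in x.

(iv) If x and x′ differ by C1, make the same move in the cube.

Suppose they differ by another control move or by a mixing move. Increase the top of the stack by one, make the same move, and decrease the top again. A C5 move remains legal, because an entry that was loose by being close to the time σ is now close to the appended entry (σ,0). An M1 move has the right effect on the digits up to σ by Lemma 4. An M2 move at time t differs from the move at time σ only on free digits. The other cases are immediate.

Finally, suppose x and x′ are joined by a time edge, with times σ and σ+1 in either order. The two cubes differ in their last entries, (σ,0) and (σ+1,0), which are related by C4. Their digit constraints differ only on w_{σ+1}, z_{σ+1} and z_{(σ+1)⁻}. While the last entry is (σ+1,0), these digits can be set arbitrarily by O(1) moves M3. ∎

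## 4. Most of a ball is close to one cube

Fix a path x = y₀,…,y_n = y in X of length at most r. We use the following notation.

- s and t are the times of x and y, and σ is the minimum time on the path.
- k is the number of steps that are not forward steps.
- Λ and Σ are the list and stack of y.
- Λ^σ is obtained from Λ by making every entry placed after σ floating, keeping its level.

Call a step *plain* if it is a control move, a mixing move, or a backward step that changes no retained digit.

**Lemma 7.** There are a vertex x′ and a set R of at most 5k integers, all at most t+k, with these properties.

(i) x′ has time σ, list Λ^σ and stack Σ. It is reached from x by at most 2k plain steps.

(ii) The digits of y with index at most σ agree with those of x′, except possibly for digits z_{τ⁻} with τ > σ and τ ∈ Ψ(y) ∪ R.

(iii) r ≥ L(k+t−σ) + |Ψ(y) ∩ (σ,t]| − 5k.

*Proof.* Let σ_j be the minimum time among y₀,…,y_j. We construct vertices x_j, starting from x₀ = x. The vertex x_j will have time σ_j, the stack of y_j, and the list of y_j with all entries placed after σ_j made floating. Copy each step as follows.

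- A backward step that reaches a new minimum time is copied as a plain backward step. All other time steps are skipped.
- C1, C2 and C3 are copied.
- A C4 move is copied if both positions are at most σ_j. If both exceed σ_j, it becomes a C3 move or is skipped. If it relates (m,i) and (m′,i′) with m ≤ σ_j < m′, then (m,i) is loose at time σ_j. The move then becomes a C5 move and at most one C3 move.
- A C5 move at a position m > σ_j is skipped. If m ≤ σ_j, it is copied. It remains legal: either the entry witnessing looseness is still placed, or σ_j−m ≤ 2^{i+1}.
- A mixing move at m is copied if m ≤ σ_j and skipped otherwise.

Put x′ = x_n. This proves (i).

Let R consist of the integers added to or removed from Ψ by non-forward steps, together with the positions of the M3 moves. A backward step removes at most one element from Ψ, so Lemma 5(ii) gives |R| ≤ 5k. No time on the path exceeds t+k, so no element of R does.

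We prove (ii). By Lemma 4 and induction on j, the vertices x_j and y_j have the same digits w_p for p ≤ σ. Consider z_p, where p = τ⁻ ≤ σ. The steps that can act on it are:

1. M2 at some m < p, or M3 at p;
2. M2 at some m with p ≤ m < τ, made at a time at least τ;
3. M3 at τ;
4. a time step between τ−1 and τ, while τ is flagged.

Steps of type 1 act identically on the two paths. If τ ≤ σ, so do steps of types 2 and 3, and type 4 does not occur.

Suppose τ > σ. A discrepancy can arise only if the original path has a step of type 2, 3 or 4. Type 3 gives τ ∈ R. Types 2 and 4 give τ ∈ Ψ(y_j) for some j. Forward steps remove nothing from Ψ, so in that case τ ∈ Ψ(y) ∪ R. This proves (ii).

For (iii), the path has at least t−σ forward steps and exactly k other steps. Each τ ∈ (Ψ(y) ∩ (σ,t])∖R was absent from Ψ when the path was at time σ. So it was added by a forward step to time τ, which has length L+1. ∎

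Define

u = |(F(σ) ∩ (σ,t]) ∖ Ψ(y)|,  q = |(Ψ(y) ∩ (σ,t]) ∖ F(σ)|.

These count the useful flags that y lacks and the useless flags that it has.

**Lemma 8.** At time t, the pair (Λ,Σ) can be changed into (Λ^σ+(σ,0), Σ) by at most C₁(k+u+q+1) control moves, where C₁ is absolute.

*Proof.* Call an entry of Λ *late* if it is placed after σ. There were no such entries when the path was at time σ. So each late entry was addressed by some control move of the path, and there are at most k late entries.

We first bound the cost of addressing them. Let d be the topmost number in Σ that exceeds k, if there is one. Trace the path backwards from y. There are at most k stack moves, so this number is never popped. At each moment the top of the stack is therefore either at most 2k, or is this number changed by at most k. In the second case, it can be brought to the top of Σ in at most k moves.

The depth of an entry changes by at most k along the path. So each late entry has depth at most 3k, or has depth within 2k of d with d accessible in k moves. The first range is reached by pushing 0. Sweeping the two ranges, we can address all late entries and restore Σ in O(k+1) stack moves, with an absolute constant. The same holds with one extra entry in the list.

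Now proceed in three stages.

1. Insert a floating entry of level 0 just before the first late entry, or at the end if there is none. Placing it at σ gives a valid list and adds exactly u elements to Ψ. By Lemma 5(iii), applied in reverse, this takes at most 2u+3 moves.
2. Make the late entries floating, one at a time. Altogether this removes at most q elements from Ψ. By Lemma 5(iii), it takes at most 2q+3k moves apart from addressing.
3. Append a floating entry of level 0 and place it at σ. Then make the entry from stage 1 floating and delete it. Both C5 moves are legal, because the two entries at σ make each other loose. ∎

Write B_X for balls in X.

**Proposition 9.** If κ is large enough, there are C, c > 0 with the following property. For every x ∈ X and every integer r ≥ 0, there is a cube Q ⊂ B_X(x,r+4L) with |Q| ≍ (1+r)^κ 2^{κr} such that, for all j ≥ 0,

|{y ∈ B_X(x,r) : d(y,Q) > j}| ≤ Ce^{−cj}|Q|.

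*Proof.* Let s be the time of x. Let T ≥ s be maximal with g(s,T) ≤ r, and put Q = Q(x,T). Then r−L ≤ g(s,T) ≤ r. The inclusion follows from Lemma 6(i). The size estimate follows from (2) and (3).

For each y ∈ B_X(x,r), fix a path from x to y of length at most r, and use the notation above. Define the *defect* of y to be the integer

E = r − g(σ,t) + 2u.

Since |Ψ(y) ∩ (σ,t]| = N(σ,t) − u + q and L = 25, Lemma 7(iii) gives

E ≥ 20k + u + q.  (4)

*Claim 1: d(y,Q) = O(E+1).*

Apply Lemma 8 to y. Then take k forward steps without changing old digits. By Lemma 7(ii), the result lies in Q(x′,t+k).

Every vertex on the plain path from x to x′ has time at most s, and s ≤ σ+k ≤ t+k. So at most 2k applications of Lemma 6(iv) take us to Q(x,t+k).

Finally, |g(s,t+k) − g(σ,t)| = O(k) and |g(σ,t) − r| ≤ E. Hence |t+k−T| = O(E+1), and Lemma 6(iii) takes us to Q. By (4), the total distance is O(E+1).

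*Claim 2: the number of vertices of defect E is O(2^{−E}|Q|).*

We specify such a vertex y in stages.

- Choose k and u, in at most (E+1)² ways.
- Choose x′. Each vertex allows at most D+(L+2)κ+6 plain steps, so there are at most (D+(L+2)κ+7)^{2k} choices. This determines σ. The equation g(σ,t) = r+2u−E then determines t.
- Choose (Λ,Σ). By Lemma 8 and (4), there are at most (D+1)^{C₁(E+1)} choices. This determines Ψ(y).
- Choose the set (R ∩ F(σ))∖Ψ(y). Its elements lie among the u elements of (F(σ) ∩ (σ,t])∖Ψ(y) and the k elements of (t,t+k]. So there are at most 2^{u+k} choices. The set has at most 5k elements.

So far there are at most (C₂κ)^{C₂(E+1)} choices, with C₂ absolute.

Write N = N(σ,t). By Lemma 7(ii), the number of bits of y still undetermined is at most

κL(t−σ) + 2κ(N−u+5k) = κ(r+N−E+10k) ≤ κ(r+N−E/2).

Since t−σ ≤ r, equation (2) gives 2^{κ(r+N)} = O(|Q|). Now fix κ so large that (C₂κ)^{C₂} 2^{−κ/2} ≤ 1/2. Claim 2 follows.

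The two claims together prove the proposition. ∎

## 5. Proof of Theorem 1

Let Δ be the maximum degree of G. Every vertex of G is within distance L of a vertex of X. Given v ∈ G and r ≥ 0, choose such a vertex x for v. Let Q_{v,r} be the cube given by Proposition 9 for x and radius r+2L.

After adjusting C, we have Q_{v,r} ⊂ B(v,r+7L) and

|{y ∈ B(v,r) : d(y,Q_{v,r}) > j}| ≤ Ce^{−cj}|Q_{v,r}|.  (5)

Taking j = 0 bounds |B(v,r)| from above. For r ≥ 7L, the inclusion Q_{v,r−7L} ⊂ B(v,r) bounds it from below. Therefore

|B(v,r)| ≍ |Q_{v,r}| ≍ (1+r)^κ 2^{κr}.  (6)

Fix B = B(v,r) and 0 < ε ≤ 1/2. Put j = ⌈C₃ log(1/ε)⌉, where C₃ is a large constant; in particular j ≥ 10L.

If r < 2j, then B is connected, has diameter less than 4j, and has at most Δ^{2j} vertices. All three assertions then hold, with U = B.

Assume r ≥ 2j and put Q = Q_{v,r−2j}. The 3L-neighbourhood of Q lies in B. Let U be the set of vertices joined to Q by a path inside B of length at most 3j.

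**U is large.** From each y ∈ B, follow a geodesic towards v for at most 2j steps to reach a vertex y* ∈ B(v,r−2j). If d(y*,Q) ≤ j, then a shortest path from y* to Q stays in B, so y ∈ U. Each y* arises from at most V(2j) vertices y. By (5) and (6),

|B∖U| ≤ V(2j)·Ce^{−cj}|Q| = O((1+2j)^κ e^{−cj})|B|.

For C₃ large enough, this gives

|B∖U| ≤ ε|B|/2.  (7)

**Proof of (a).** Partition U into two sets with b edges between them. One of the sets, say A₀, contains at most half of Q.

Let H be the multigraph on Q from Lemma 6(ii). Its edges correspond to paths of length 3L inside U, and each edge of G lies on boundedly many of these paths. Hence |A₀ ∩ Q| = O(b).

Every vertex of A₀ has a path to Q inside U of length at most 3j. This path either ends in A₀ ∩ Q or uses one of the b edges. So |A₀| = O(Δ^{3j}b). It follows that h(U) ≥ ε^C for a suitable C.

**Proof of (b).** By (7), both A and B∖A have at least ε|B|/2 vertices in U. Hence

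e(A,B∖A) ≥ h(U)·ε|B|/2 ≥ ε·h(U)|A|.

**Proof of (c).** Each of the two sets has at least ε|B|/2 vertices in U. So paths inside B of length at most 3j join it to a subset of Q of size at least

εΔ^{−3j−1}|B|/2 ≥ ε^{O(1)}|Q|.

In H, passing to the closed neighbourhood enlarges any set of size at most |Q|/2 by a factor of at least 1.01. The two subsets of Q are therefore at distance O(log(1/ε)) in H. The corresponding path in G stays inside B. ∎

## 6. Proof of Theorem 3

Since V(r) ≥ r+1, either hypothesis implies λ > 1. For an integer ρ ≥ 1, put

M = max_{r≤ρ} V(r)λ^{−r} ≥ 1.

Let j be the least integer with λ^j ≥ 16M².

**Claim.** If ρ ≥ 5jV(K), then some ball B contains two sets of size at least |B|/(256λM⁴) at distance greater than K.

*Proof.* The maximum size of a sphere is submultiplicative in the radius and has exponential growth rate λ. By Fekete's lemma, there is a vertex x whose sphere S of radius ρ satisfies |S| ≥ λ^ρ.

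Fix a breadth-first search tree rooted at x. For y ∈ S, let y_n be its ancestor at depth n. For v at depth n, put S_v = {y ∈ S : y_n = v}. Call v *heavy* if |S_v| ≥ λ^{ρ−n}/(8M). There are at most Mλ^n vertices at depth n. So the sets S_v of the non-heavy vertices at that depth cover at most |S|/8 vertices.

For 0 ≤ n ≤ ρ−j, call y ∈ S *n-bad* if some y′ ∈ S satisfies

d(y,y′) ≤ K,  d(y_n,y′) = ρ−n,  d(y_{n+j},y′) > ρ−n−j.

For fixed y and y′, the function n ↦ d(y_n,y′) − (ρ−n) is nondecreasing. So each y′ makes y n-bad for at most j values of n. Hence y is n-bad for at most jV(K) values of n. By averaging, we can fix n such that at most |S|/4 vertices are n-bad.

Among the sets S_{v′} at depth n+j, those in which more than half the vertices are n-bad cover at most |S|/2 vertices. Since 1/2+1/8+1/8 < 1, there is a heavy v′ at depth n+j whose ancestor v at depth n is heavy, and such that at most half of S_{v′} is n-bad.

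Let A be the set of vertices of S_{v′} that are not n-bad. Let A′ = S_v ∖ B(v′,ρ−n−j). By the definition of n-bad, d(A,A′) > K. Also,

|A| ≥ λ^{ρ−n−j}/(16M),

|A′| ≥ λ^{ρ−n}/(8M) − Mλ^{ρ−n−j} ≥ λ^{ρ−n}/(16M).

Both sets lie in B = B(v,ρ−n), which has at most Mλ^{ρ−n} vertices. Since λ^j ≤ 16λM², the claim follows. ∎

In case (a), M and j are bounded. For any K, the claim applies once ρ is large enough.

In case (b), M = ρ^{o(1)}. Suppose G is an expander at all scales. Then any two subsets of a ball, each of proportion at least 1/(256λM⁴), are within distance K = O(log(2M)) = o(log ρ). Bounded degree gives 5jV(K) = ρ^{o(1)}. For large ρ this contradicts the claim. ∎
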